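\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Failure of the critical Lieb--Thirring inequality]{Failure of the critical Lieb--Thirring inequality in every sector for one-dimensional Schr\"odinger operators with complex-valued potentials}
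\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Schr\"odinger operator on the halfline or the line with a complex-valued potential $V$ can have $N$ eigenvalues in any prescribed open set while $\int|V|=o(N)$. Hence no weighted sum of the eigenvalues is bounded by a multiple of $\int|V|$. This answers the critical case of a question of Cuenin and Frank in the negative.
\end{abstract}

\maketitle

\section{Introduction and main result}

We ask how many eigenvalues a one-dimensional Schr\"odinger operator can have if its potential is complex-valued and has a given $L^1$ norm. It turns out that even far away from the continuous spectrum there can be many more than for any real-valued potential.

Let us recall the real case. By a theorem of Weidl \cite{W}, with the optimal constant due to Hundertmark, Lieb and Thomas \cite{HLT}, the negative eigenvalues of $-\partial^2+V$ in $L^2(\R)$ obey
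\begin{equation}\label{eq:weidl}
\sum_j|\lambda_j|^{1/2}\le\frac12\int|V(x)|\dd x\,.
\end{equation}
The same then holds on the halfline with a Dirichlet condition. This is the critical case of the Lieb--Thirring inequalities \cite{LT}.

Now let $V$ be complex-valued, and let $\lambda_j$ denote the eigenvalues in $\C\setminus[0,\infty)$, repeated according to algebraic multiplicity. Each single term of the sum in \eqref{eq:weidl} is still controlled by $\int|V|$. The sharp bound is due to Abramov, Aslanyan and Davies \cite{AAD} on the line and to Frank, Laptev and Seiringer \cite{FLS} on the halfline. No $L^p$ norm with $p>1$ controls $|\lambda_j|$ \cite{B}. As for sums, Frank, Laptev, Lieb and Seiringer \cite{FLLS} proved Lieb--Thirring inequalities with exponent $\gamma\ge1$ for the eigenvalues outside a sector around $[0,\infty)$. Demuth, Hansmann and Katriel \cite{DHK} deduced that
\begin{equation}\label{eq:dhk}
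\sum_j\frac{\dist(\lambda_j,[0,\infty))^{\gamma+\sigma}}{|\lambda_j|^{\sigma}}\le C_{\gamma,\sigma}\int|V(x)|^{\gamma+1/2}\dd x
\end{equation}
for $\gamma\ge1$ and $\sigma>1/2$. Cuenin and Frank \cite[Question 1]{CF} ask whether \eqref{eq:dhk} extends to $1/2\le\gamma<1$. The case $\gamma=1/2$ would be the complex version of \eqref{eq:weidl}.

B\"ogli and \v Stampach \cite{BS} showed that \eqref{eq:dhk} fails for $\sigma=1/2$, and Golinskii and Stepanenko \cite{GS} found an integrable potential on the halfline for which the sum with $\gamma=\sigma=1/2$ diverges. In these examples the divergence comes from eigenvalues that approach $[0,\infty)$ tangentially. We prove that \eqref{eq:weidl} breaks down \emph{everywhere} in the complex plane.

\begin{theorem}\label{main}
Let $\mu$ be a probability measure on $\C\setminus[0,\infty)$. There are complex-valued $V_n\in C_c^\infty(0,\infty)$ and numbers $N_n\to\infty$ such that the eigenvalues $\lambda_{j,n}$ of the Dirichlet operators $-\partial^2+V_n$ in $L^2(0,\infty)$ satisfy
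$$
\frac1{N_n}\sum_j\delta_{\lambda_{j,n}}\to\mu\quad\text{vaguely in }\C\setminus[0,\infty)\,,
\qquad\text{whereas}\qquad
\frac1{N_n}\int|V_n(x)|\dd x\to0\,.
$$
The same is true on the whole line, and on the halfline with any Neumann or mixed boundary condition.
\end{theorem}

\begin{corollary}\label{cor}
The following holds on the line and on the halfline with a Dirichlet condition.

\emph{(a)} Let $f\ge0$ be continuous on $\C\setminus[0,\infty)$. If $\sum_jf(\lambda_j)\le C\int|V|$ for all $V\in C_c^\infty$, then $f\equiv0$. In particular, \eqref{eq:dhk} with $\gamma=1/2$ is false for every $\sigma$.

\emph{(b)} For any $0<\theta_1<\theta_2<2\pi$ there is a smooth $V\in L^1$, tending to zero at infinity, with
$$
\sum_{\theta_1<\arg\lambda_j<\theta_2}|\lambda_j|^{1/2}=\infty\,.
$$
\end{corollary}

\begin{remark}
Our proof gives no rate of convergence in Theorem \ref{main}. The rate cannot be a power: on the halfline, the number of Dirichlet eigenvalues in a compact subset of $\C\setminus[0,\infty)$ is $O(\|V\|_1^{1+\eps})$ for every $\eps>0$ \cite{GS}. We make no claim about \eqref{eq:dhk} for $1/2<\gamma<1$.
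\end{remark}

To explain the proof we need some terminology. A \emph{cell} is a compact interval together with a potential on it, which is the sum of an integrable function and finitely many point masses. Its transfer matrix $T(E)\in SL_2(\C)$ carries the Cauchy data $(\psi,\psi')$ of solutions of $-\psi''+V\psi=E\psi$ across the interval, and is entire in $E$. We denote the cell by $T$ as well, and call the total variation $m(T)$ of its potential its \emph{mass}. The \emph{cost} of a subharmonic function $h\ge0$ on $\C$ is
$$
c(h):=\inf\Big\{\liminf_{n\to\infty}\eps_n\,m(T_n)\,:\ \eps_n\downarrow0\,,\ \ \eps_n\log\|T_n\|\to h\ \text{ in }L^1_{\rm loc}(\C)\Big\}\in[0,\infty]\,.
$$
The Riesz measure $\Delta h/2\pi$ plays the role of the limiting eigenvalue distribution. We write $E=k^2$ with $\Im k\ge0$, and regard
$$
y:=\Im k\,,\qquad p:=\frac{\Im k}{|k|^2}\,,\qquad h_*:=(y-p)_+
$$
as functions of $E$. The function $y$ belongs to a cell without potential and costs nothing. The analytic core of the paper is the following statement.

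\begin{proposition}\label{prop}
One has $c_*:=c(h_*)<\infty$. Moreover, let $g:\C\to\R$ be continuous, with $g_+$ subharmonic and $\{g<0\}$ bounded.

\emph{(a)} If $X\ge0$ and $(g+Xy)_+$ is subharmonic, then $c((g+Xy)_+)\le c(g_+)$.

\emph{(b)} If $h\ge0$ is continuous and subharmonic, and $g$ is subharmonic outside a compact set on which $g+h<0$, then $c((g+h)_+)\le c(g_+)+c(h)$.
\end{proposition}

The right sides do not depend on the negative part of $g$. Thus eigenvalues on the boundary of $\{g<0\}$ can be moved into that set for free. We use this to show that an eigenvalue $k^2$ has the same price $2c_*\Im k$ wherever it lies. In this process large numbers of auxiliary eigenvalues are bought and later returned at exactly that price. Since the imaginary barrier of \cite{BS} has $\sum_j\Im\sqrt{\lambda_j}\gg\int|V|$, it follows that $c_*=0$.

To prove Proposition \ref{prop} we join a long potential to a slightly perturbed mirror image of itself, in such a way that the second half undoes the first. This resembles the complementary media of optics \cite{PR}. The perturbation is produced by the $\dbar$-dressing method of inverse scattering theory \cite{ZM}.

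\section{Proofs}

We begin with notation and some elementary facts. Let $\D_r=\{|E|<r\}$, let $[\xi,\xi']=\xi_1\xi_2'-\xi_2\xi_1'$ for $\xi,\xi'\in\C^2$, and put
$$
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=i\sigma_3\,.
$$
The Cauchy transform $\mathcal Cf=f*\frac1{\pi E}$ satisfies $\dbar\mathcal Cf=f$.

A point mass $t$ has transfer matrix $D(t)=1+t\sigma_-$. We write $S_\ell$ for the cell of length $\ell$ without potential. Concatenation of cells multiplies the transfer matrices, and the mirror image of $T$ has transfer matrix $JT^{-1}J^{-1}$. Replacing $V$ by $s^2V(s\,\cdot)$ multiplies the mass by $s$ and turns $T(E)$ into $T(E/s^2)$, conjugated by $\diag(1,s)$. Hence
\begin{equation}\label{eq:scale}
c\big(s\,h(s^2\,\cdot)\big)=c(h)\,,\qquad s>0\,.
\end{equation}
The functional $c$ is positively homogeneous and, by a diagonal argument, lower semicontinuous in $L^1_{\rm loc}$.

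Let $\gamma_T$ be the logarithm of the spectral radius of $T$. It is non-negative, continuous and subharmonic, and $\gamma_{S_1}=y$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:power}
e^{j\gamma_T}\le\|T^j\|\le2j\,\|T\|\,e^{j\gamma_T}\,,\qquad j\ge1\,,
\end{equation}
so $c(\gamma_T)\le m(T)$.

For given $r$ let $G_t=D(t_1)S_\ell D(t_2)$ with $\ell=r^{-1/2}$ and $|t_1|=|t_2|=1$. This is a polynomial of degree one in each $t_i$, and for $|E|\le r$ its four coefficients are a basis of the $2\times2$ matrices. By Jensen's formula the mean of $\log|\tr G_tY|$ over $t$ is therefore at least $\log\|Y\|-C_r$. Since also $|\tr G_tY|\le C_r\|Y\|$, for every measurable matrix function $Y\ne0$ there is a $t$ with
\begin{equation}\label{eq:generic}
\int_{\D_r}\big|\log|\tr G_tY|-\log\|Y\|\,\big|\le C_r\,.
\end{equation}
Taking $Y$ of rank one, we can make $|Y'G_t\xi|$ comparable to $\|Y'\|\,|\xi|$ in the same sense, for any given matrix or row $Y'(E)$ and column $\xi(E)$. Taking $Y=T_n$ and $A_n=G_tT_n$, with $r\to\infty$ slowly, we see that whenever $c(h)<\infty$ there are cells $A_n$ and $\alpha_n>0$ with
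\begin{equation}\label{eq:periodic}
\alpha_n\gamma_{A_n}\to h\ \text{ in }L^1_{\rm loc}\,,\qquad\limsup_n\alpha_n\,m(A_n)\le c(h)\,.
\end{equation}

We use three standard facts about subharmonic functions.
\begin{itemize}
\item If $u_n\to u$ in $L^1_{\rm loc}$, then $\Delta u_n\to\Delta u$ vaguely and $\nabla u_n\to\nabla u$ in $L^q_{\rm loc}$ for $q<2$. If $u$ is continuous, then $\limsup_n\sup_K(u_n-u)\le0$ for compact $K$ (Hartogs' lemma). See \cite[Section 3.2]{H}.
\item A measure dominated by one with a continuous potential has a continuous potential.
\item A continuous function which is subharmonic off $[0,\infty)$, and which vanishes on $[0,\infty)$ and is non-negative near it, is subharmonic on $\C$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We take Proposition \ref{prop} for granted. In Steps 1--4 a \emph{measure} is a positive measure $\nu$ with compact support in the half-plane $\Im k>0$ whose Green potential
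$$
U^\nu(k)=\int\log\Big|\frac{k-\bar\zeta}{k-\zeta}\Big|\dd\nu(\zeta)=\frac12\int\log\Big(1+\frac{4y\Im\zeta}{|k-\zeta|^2}\Big)\dd\nu(\zeta)
$$
is continuous. We have $U^\nu\le Xy$ for large $X$, and then $Xy-U^\nu$ is a subharmonic function of $E\in\C$. As $|k|\to\infty$,
$$
U^\nu=(w(\nu)+o(1))\,p\,,\qquad w(\nu):=2\int\Im\zeta\dd\nu(\zeta)\,.
$$

\emph{Step 1.} Let $h\ge0$ be continuous and subharmonic. We claim that
\begin{equation}\label{eq:buy}
c(h)\le c_*w\quad\text{if }h=0\text{ on }[0,\infty)\text{ and }h=Xy-(w+o(1))p\text{ at infinity.}
\end{equation}
The function $u=Xy-h$ is non-negative by the minimum principle in the half-plane. Let $w'>w$. If $r$ is large and then $\eps>0$ is small, we have $\eps y-w'p\le-u$ for $r\le|k|\le2r$. Put
$$
g=-u\ \text{ for }|k|\le2r\,,\qquad g=\max\{\eps y-w'p,-u\}\ \text{ for }|k|\ge r\,.
$$
This function is continuous, vanishes on $[0,\infty)$ and is subharmonic elsewhere. The set $\{g<0\}$ is bounded, and $g_+=(\eps y-w'p)_+$ has cost $c_*w'$ by \eqref{eq:scale}. Proposition \ref{prop}(a) gives $c((g+Xy)_+)\le c_*w'$. As $\eps\to0$ the function $(g+Xy)_+$ tends to $h$ locally uniformly, and \eqref{eq:buy} follows.

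\emph{Step 2.} Fix a continuous subharmonic function $b\ge0$ and a number $a\in\R$. Call a measure $\nu$ \emph{admissible} if, for some $X$ with $Xy\ge U^\nu$,
$$
c(b+Xy-U^\nu)\le a+c_*w(\nu)\,.
$$
Let $\omega_\zeta$ be the uniform probability measure on the circle $|k-\zeta|=\frac1{100}\Im\zeta$. We claim that if $\nu_1+\nu_2$ is admissible and $\nu_1$ is supported in the disc $|k-\zeta|\le\frac1{50}\Im\zeta$, then $t\omega_\zeta+\nu_2$ is admissible for large $t$.

Let $h=b+Xy-U^{\nu_1+\nu_2}$ be as in the definition, and put
$$
g=t\Big(\frac{3y}{\Im\zeta}-U^{\omega_\zeta}\Big)+U^{\nu_1}\,.
$$
The bracket is non-negative for $y\le\frac1{10}\Im\zeta$ and for large $|k|$. On the disc above it is at most $3.06-\log99<-1$. So $\{g<0\}$ is bounded, $g$ is subharmonic outside $\supp\nu_1$, and $g+h<0$ on $\supp\nu_1$ for large $t$. By \eqref{eq:buy}, $c(g_+)\le c_*(w(t\omega_\zeta)-w(\nu_1))$. Proposition \ref{prop}(b) now gives
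$$
c((g+h)_+)\le a+c_*w(t\omega_\zeta+\nu_2)\,,\qquad\text{where}\quad g+h=b+X'y-U^{t\omega_\zeta+\nu_2}\,.
$$
By Proposition \ref{prop}(a) we may add a large multiple of $y$ to $g+h$. This proves the claim.

Any measure can be split into finitely many pieces supported in such discs. By the claim, each piece can be moved to any given point along a finite chain of discs. Hence, if there is an admissible measure, then for every $\rho>0$ there is one supported in $|k|\le\rho/2$.

\emph{Step 3.} We claim that $a\ge0$ if an admissible measure exists.

Let $0<\rho<1$. Take an admissible $\nu$ supported in $|k|\le\rho/2$, with the corresponding function $h=b+Xy-U^\nu$. Fix $M>\sup_{|k|\le2}b$ and an even $\phi\in C_c^\infty(-3\rho,3\rho)$ with $0\le\phi\le M$ and $\phi=M$ on $[-2\rho,2\rho]$. Let $v$ be the Poisson integral of $\phi$ in the half-plane. It is a continuous function of $E$, its derivative $\partial_yv$ is bounded, and $v=(\pi^{-1}\int\phi+o(1))\,p$ at infinity. For $Y\ge4\rho^{-2}$ put
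$$
g=t\big(\rho^{-2}y-\min\{p,Yy\}\big)+U^\nu-v\,.
$$
We fix $t$ so large, independently of $Y$, that
\begin{itemize}
\item $g\ge0$ for $|k|\ge4\rho$,
\item $\partial_yg>0$ at all real $k$ with $|k|\ge2\rho$,
\item $g+h<0$ on $\supp\nu$, where the bracket is at most $-3\rho^{-2}y$.
\end{itemize}
Then $g$ is subharmonic in $E$ outside $\supp\nu$ and the segment $[0,4\rho^2]$. On this segment $g+h=b-M<0$. Moreover $g\le0$ on $[0,\infty)$, so \eqref{eq:buy} yields $c(g_+)\le c_*(t-w(\nu)+2M\rho)$. By Proposition \ref{prop}(b),
$$
c((g+h)_+)\le a+c_*(t+2M\rho)\,.
$$
The function $g+h=b-v+(X+t\rho^{-2})y-t\min\{p,Yy\}$ is subharmonic outside $[0,4\rho^2]$ and negative on it. For large $Y$ we may therefore add $(tY-X-t\rho^{-2})y$, by Proposition \ref{prop}(a). This shows that
$$
h_Y:=\big(b-v+t(Yy-p)_+\big)_+\qquad\text{satisfies}\qquad c(h_Y)\le a+c_*(t+2M\rho)\,.
$$
With $s=Y^{-1/2}$ we have $s\,h_Y(s^2\,\cdot)\to t\,h_*$ locally uniformly as $Y\to\infty$. By \eqref{eq:scale} and lower semicontinuity,
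$$
c_*t\le a+c_*(t+2M\rho)\,.
$$
Since $c_*$ is finite, we can cancel $c_*t$ and let $\rho\to0$. This proves $a\ge0$.

\emph{Step 4.} Let $B$ be the unit interval with the constant potential $i$. Then $\gamma_B=|\Im\sqrt{E-i}\,|$, and $c(\gamma_B+Xy)\le c(\gamma_B)\le1$ by Proposition \ref{prop}(a). In the variable $k$, the Riesz measure of $\gamma_B$ is the image of $\dd\xi/\pi$ under $(0,\infty)\ni\xi\mapsto\sqrt{\xi^2+i}$. Let $\nu$ be its part with $\xi\le\Lambda$. Then $b=\gamma_B+U^\nu$ is non-negative, continuous and subharmonic, and $\nu$ is admissible for this $b$ and $a=1-c_*w(\nu)$. By Step 3,
$$
c_*\cdot\frac2\pi\int_0^\Lambda\Im\sqrt{\xi^2+i}\,\dd\xi\le1\,.
$$
The integral diverges logarithmically as $\Lambda\to\infty$. Therefore $c_*=0$.

\emph{Step 5.} By a diagonal argument we may assume that $\mu$ has a smooth, compactly supported density. We regard it as a measure in the variable $k$. For large $X$ the function $h=Xy-U^\mu$ has cost zero by \eqref{eq:buy}. So there are cells $T_n$ and numbers $N_n\to\infty$ with $m(T_n)=o(N_n)$ and $N_n^{-1}\log\|T_n\|\to h$.

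Place a cell $T$ on an interval $[0,L]$ and extend its potential by zero. The eigenvalues in $\C\setminus[0,\infty)$ are then the zeros, with multiplicities, of
$$
F_T(E)=[(1,ik),T\xi]\,.
$$
Here $\xi$ is a constant vector determined by the boundary condition, or $\xi=(1,-ik)$ on the line. By \eqref{eq:generic}, after replacing $T_n$ by suitable cells $G_tT_nG_{t'}$ we have $N_n^{-1}\log|F_{T_n}|\to h$ in $L^1_{\rm loc}$. Applying the Laplacian off $[0,\infty)$, we see that the normalized counting measures of the zeros tend to $\mu$.

Finally, every transfer matrix is a locally uniform limit of transfer matrices of potentials in $C_c^\infty(0,L)$ with no larger mass. Hurwitz's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), apply the theorem to a point mass $\mu$ at which $f>0$.

For (b) we place potentials far apart, as in \cite{B,GS}. By the theorem on the line, and by scaling and repeating potentials, there are $W_j\in C_c^\infty$ with
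$$
\sum_j\|W_j\|_1<\infty\,,\qquad\|W_j\|_\infty\to0\,,\qquad\sum_js_j=\infty\,,
$$
where $s_j$ is the sum of $|\lambda|^{1/2}$ over finitely many whole-line eigenvalues of $W_j$ in the sector. Choose an increasing sequence of continuous functions $0\le f_l\le|\lambda|^{1/2}$, compactly supported in the sector, with $f_l=|\lambda|^{1/2}$ at the selected eigenvalues of $W_1,\dots,W_l$.

For compactly supported $V$ and $W$, the Jost function of $V+W(\cdot-x)$ converges as $x\to\infty$ to the product of the Jost function of $V$ and the whole-line Jost function of $W$, locally uniformly in $\Im k>0$. So we can choose translates with disjoint supports, one at a time, such that $V^{(n)}=\sum_{j\le n}W_j(\cdot-x_j)$ satisfies
$$
\sum_if_l\big(\lambda_i(V^{(n)})\big)>s_1+\dots+s_l-1\qquad\text{for all }l\le n\,.
$$
The Jost function depends continuously on the potential in $L^1$. Letting $n\to\infty$ and then $l\to\infty$ gives (b).
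\end{proof}

Proposition \ref{prop} is a consequence of the first of the following three lemmas. The other two are used to prove the first.

\begin{lemma}\label{mirror}
Let $A,B$ be cells, let $\alpha,\beta\ge0$ and $\eta>0$, and put $\gamma=\alpha\gamma_A+\beta\gamma_B$. Let $O\Subset\D_r$ be open with smooth boundary. Let $z$ be a continuous real function on the Riemann sphere, harmonic outside a compact subset of $O$, such that $\gamma+z$ is subharmonic on $\C$. Assume that
$$
\alpha\gamma_A\le\eta\ \text{ and }\ z\le\eta\ \text{ in }O\,,\qquad|z|\le\eta\ \text{ outside }O\,.
$$
Then there are cells $M_N$ such that, for every measurable $\Sigma\subset\D_r$,
\begin{gather*}
\limsup_{N\to\infty}\frac{m(M_N)}{2N}\le\alpha\,m(A)+\beta\,m(B)+C_r\eta\,,\\
\limsup_{N\to\infty}\int_\Sigma\Big|\frac{\log\|M_N\|}{2N}-(\gamma+z)_+\Big|\le C\eta\,|\Sigma|\,.
\end{gather*}
Here $C$ is an absolute constant and $C_r$ depends only on $r$.
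\end{lemma}

\begin{lemma}\label{junction}
For every $r>0$ and $N\ge1$ there is a cell of mass at most $C_rN$ whose transfer matrix has the form $J\Gamma$ with $\|\Gamma-1\|\le e^{-N}$ in $\D_r$.
\end{lemma}

\begin{lemma}\label{dressing}
Let $T$ be a cell on $[0,L]$ and let $T_x$ be its partial transfer matrices, running from $T_0=1$ to $T_L=T$. Let $\Omega_0$ be a measurable, traceless matrix function supported in $\D_r$. Assume that $\Omega_x=T_x\Omega_0T_x^{-1}$ satisfies $\|\Omega_x\|_\infty\le\eps$ for all $x$, where $\eps$ is small in terms of $r$. Then the problem
$$
\dbar R_x=R_x\Omega_x\,,\qquad R_x(\infty)=1
$$
has a unique continuous solution, and $\|R_x-1\|_\infty\le C_r\eps$. Moreover, $R_LTR_0^{-1}$ is the transfer matrix of a cell of mass at most $m(T)+C_r(L+1)\eps$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
We first show that $c_*<\infty$. Let
$$
q=\Re\big((1-E)\sqrt{1-1/E}\,\big)\,.
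$$
Then $q+\Re E$ is harmonic on the Riemann sphere outside $[0,1]$. For $|E|\le3/4$ we have $q=\Re\big(i(1-k^2)^{3/2}/k\big)=p+O(y)$. On $[1/4,1]$ the measure $\Delta q$ has a bounded linear density, while $\Delta y$ has density $E^{-1/2}$. For large $X$ define
$$
z=-\min\{q,Xy\}-\Re E\ \text{ for }|E|\le\tfrac34\,,\qquad z=-q-\Re E\ \text{ for }|E|\ge\tfrac14\,.
$$
The two definitions agree on the overlap, and $Xy+z$ is subharmonic. Lemma \ref{mirror} applies with $\alpha=0$, $B=S_1$, $\beta=X$, $O=\D_2$, $r=3$ and a number $\eta$ independent of $X$. Now rescale as in \eqref{eq:scale} with $s=X^{-1/2}$. As $X\to\infty$, the function $(Xy+z)_+$ turns into $h_*$, the disc $\D_3$ expands to the plane, and the error $C\eta$ becomes $C\eta s\to0$. Hence $c_*\le C_3\eta$.

Next we claim that for every cell $B$ and $\beta\ge0$,
\begin{equation}\label{eq:merge}
c(H)\le c(g_+)+\beta\,m(B)\qquad\text{if }H:=(g+\beta\gamma_B)_+\text{ is subharmonic.}
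\end{equation}
The case $B=S_1$ is (a). For (b), let $\beta_n\gamma_{B_n}\to h$ as in \eqref{eq:periodic}. By Hartogs' lemma, $g+\beta_n\gamma_{B_n}<0$ on the exceptional compact set for large $n$. So $(g+\beta_n\gamma_{B_n})_+$ is subharmonic, and (b) follows from \eqref{eq:merge} by lower semicontinuity.

To prove \eqref{eq:merge} we may assume $c(g_+)<\infty$. The function $z_0=H-g_+-\beta\gamma_B$ is continuous and non-positive. It is supported in the compact set $K=\overline{\{g<0\}}$, on which $g_+=0$. Fix a large $r$ and $\eta>0$. Choose a smooth open set $O$ with $K\subset O\Subset\D_r$ and $g_+\le\eta/4$ in $O$. Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Let $h_n=\alpha_n\gamma_{A_n}\to g_+$ as in \eqref{eq:periodic}, and put $u_n=g_+-h_n$. For large $n$ we have $0\le h_n\le\eta/2$ in $O$, and thus $|\chi u_n|\le\eta/2$.

If $z_0=0$ we take $z_n=0$. Otherwise $\int\chi\Delta H>0$, since $\Delta z_0=\chi\Delta H-\chi\Delta(g_++\beta\gamma_B)$ has total mass zero. We then define $z_n$ by $z_n(\infty)=0$ and
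$$
\Delta z_n=\vartheta_n\,\chi\Delta H-\chi\Delta(h_n+\beta\gamma_B)=\Delta z_0+\chi\Delta u_n+(\vartheta_n-1)\chi\Delta H\,,
$$
where $\vartheta_n\to1$ is chosen so that the total mass vanishes. By the first expression, $h_n+\beta\gamma_B+z_n$ is subharmonic. The difference $\chi\Delta u_n-\Delta(\chi u_n)$ tends to zero in $L^{3/2}$, so the second expression gives
$$
z_n=z_0+\chi u_n+o(1)\,.
$$
This holds locally uniformly, and hence uniformly by the maximum principle at infinity. So Lemma \ref{mirror} applies to $A_n$, $B$ and $z_n$ for large $n$, and $h_n+\beta\gamma_B+z_n\to H$ in $L^1_{\rm loc}$. Letting $n\to\infty$, $\eta\to0$ and $r\to\infty$, in this order, we obtain \eqref{eq:merge}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mirror}]
We write $f\lesssim g$ if $f\le e^{C\eta N}g$ for all large $N$, with an absolute constant $C$. Factors that depend on the data and are polynomial in $N$ are absorbed by this notation. We write $f\approx g$ if both $f\lesssim g$ and $g\lesssim f$.

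\emph{Step 1.} We construct one half of $M_N$. Near the compact set $\{|E|\le r,\ \beta\gamma_B\ge\eta\}$ the expanding eigenline of $B$ is a holomorphic map into the Riemann sphere. By Runge's theorem we can approximate it by a rational function. This gives a polynomial vector $\xi(E)$, without zeros in $\overline{\D_r}$, which is nowhere on that compact set a contracting eigenvector of $B$. After adding a small generic constant vector, the same holds at almost every point where $\gamma_B>0$. By \eqref{eq:power},
$$
|B^{\lfloor\beta N\rfloor}\xi|\approx e^{N\beta\gamma_B}\ \text{ in }\D_r\,,\qquad
N^{-1}\log|B^{\lfloor\beta N\rfloor}\xi|\to\beta\gamma_B\ \text{ in }L^1(\D_r)\,.
$$
Put
$$
T=A^{\lfloor\alpha N\rfloor}G_tB^{\lfloor\beta N\rfloor}\,,\qquad\Psi=T\xi\,,
$$
with $t$ chosen according to \eqref{eq:generic}, so that $N^{-1}\log|\Psi|\to\gamma$ in $L^1(\D_r)$. If $z$ is constant, the cell $T$ with $2N$ in place of $N$ proves the lemma. From now on $z$ is not constant.

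In $\overline O$ we have $\alpha\gamma_A\le\eta$. So if we cut the cell at any point, $T=T''T'$, then by \eqref{eq:power}
\begin{equation}\label{eq:geodesic}
\|T''\|\,\|T'\|\lesssim e^{N\gamma}\approx|\Psi|\qquad\text{in }\overline O\,.
\end{equation}
Since $\partial_ET=-\int T''\sigma_-T'\dd x$, it follows that $|\partial_E\Psi|\lesssim|\Psi|$ in $\overline O$. It also follows that for every matrix $Y$,
\begin{equation}\label{eq:conj}
\|(T'')^{-1}YT''\|\lesssim\|Y\|+|[\Psi,Y\Psi]|\qquad\text{in }\overline O\,.
\end{equation}
Indeed, use orthonormal bases whose first vectors point along $T'\xi$ and $\Psi$. In these bases $T''=\diag(\tau,\tau^{-1})(1+\kappa\sigma_+)$, where $\tau\approx\|T''\|\ge1$ and $|\kappa|\lesssim1$ by \eqref{eq:geodesic}. The only entry of $Y$ that the diagonal factor enlarges is $Y_{21}$, and $\tau^2|Y_{21}|\lesssim|\Psi|^2|Y_{21}|=|[\Psi,Y\Psi]|$.

Let $\eps=e^{-C_1\eta N}$, where $C_1$ is a large absolute constant. The constants implicit in Steps 1--4 do not depend on $C_1$. By Lemma \ref{junction} there is a cell $J\Gamma$ of mass at most $C_r\eta N$ with $\|\Gamma-1\|\le\eps^2$ in $\D_{2r}$. Put $\Phi=\Gamma^{-1}\Psi$.

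\emph{Step 2.} We construct a holomorphic function of size $e^{2N(\gamma+z)}$. As $E$ runs over $\partial O$, the line $\C\Phi$ describes curves of total length $\lesssim1$ on the Riemann sphere. So a random unit vector $v$ has, with positive probability, the property that $P:=[\Phi,v]$ satisfies
\begin{equation}\label{eq:P}
|P|\approx|\Phi|\ \text{ on }\partial O\,,\qquad\int_{\D_r}\log\frac{|\Phi|}{|P|}\le C_r\,.
\end{equation}
The first relation persists in a collar $\mathcal A=\{E\in O:\dist(E,\partial O)<e^{-C\eta N}\}$, because $|\partial_E\Phi|\lesssim|\Phi|$. By the second, $N^{-1}\log|P|\to\gamma$ in $L^1(\D_r)$. So the counting measure of the zeros of $P$, divided by $N$, tends vaguely to $\nu=\Delta\gamma/2\pi$ in $\D_r$.

Choose a compact neighborhood $K\subset O$ of $\supp\Delta z$ with $\nu(\partial K)=0$. The measure $\nu'=\nu|_K+\Delta z/2\pi$ is positive and has total mass $\nu(K)$. This mass is not zero, since $z$ is not constant. Let $\Pi$ be the monic polynomial whose zeros are those of $P$ in $K$. Let $\Theta$ be a monic polynomial of degree $2\deg\Pi-1$, with zeros in $K$, whose counting measure divided by $2N$ tends to $\nu'$. Put
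$$
Z=\Theta/\Pi^2\,,\qquad Q=ZP^2\,.
$$
Then $Z(\infty)=0$, and $(2N)^{-1}\log|Z|\to z-z(\infty)$ in $L^1_{\rm loc}$ and locally uniformly in $\C\setminus K$. In particular $|Z|\approx1$ in $\mathcal A$ and in $\D_r\setminus O$. The function $Q$ is entire, and
\begin{equation}\label{eq:Q}
(2N)^{-1}\log|Q|\to\gamma+z-z(\infty)\qquad\text{in }L^1(\D_r)\,.
\end{equation}
By Hartogs' lemma, $z\le\eta$ and \eqref{eq:geodesic}, we have $|Q|\lesssim|\Phi|^2$ in $O$.

\emph{Step 3.} We construct the Cauchy data of the second half. As in H\"ormander's approach to the corona problem \cite{H2}, we correct a smooth solution of a Bezout equation. The vector $\Phi^\dagger=(-\bar\Phi_2,\bar\Phi_1)/|\Phi|^2$ satisfies $[\Phi,\Phi^\dagger]=1$. Hence $\dbar\Phi^\dagger=\kappa\Phi$ for a scalar function $\kappa$, and $|\kappa|\lesssim|\Phi|^{-2}$ in $O$. For $s\in H^\infty(O)$ the vector
$$
\Xi_s=\Phi+sQ\,\Phi^\dagger-\mathcal C(1_O\,\kappa sQ)\,\Phi
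$$
is holomorphic in $O$ and satisfies
\begin{equation}\label{eq:Xi}
[\Phi,\Xi_s]=sQ\,,\qquad|\Xi_s-\Phi|\lesssim\|s\|_\infty|\Phi|\,.
\end{equation}
In the collar $[\Xi_s,v]=P\,(1+\mathcal Ls)$, where $\mathcal L:H^\infty(O)\to H^\infty(\mathcal A)$ is linear with norm $\lesssim1$.

Let $u$ be the unit vector with $[u,v]=1$, and define the slope of a vector by $\theta(c_1u+c_2v)=c_2/c_1$. In $\mathcal A$ we have $|\theta(\Phi)-\theta(\Psi)|\lesssim\eps^2$. By \eqref{eq:Xi}, $\theta(\Xi_s)-\theta(\Phi)=Zs/(1+\mathcal Ls)$. Therefore
$$
\theta(\Xi_s)-\theta(\Psi)=Z\,\big(s+\mathcal N(s)\big)\,,\qquad
\mathcal N(s):=\frac{\theta(\Phi)-\theta(\Psi)}Z-\frac{s\,\mathcal Ls}{1+\mathcal Ls}\,.
$$
On the ball $\|s\|_\infty\le2\eps$, the map $\mathcal N$ into $H^\infty(\mathcal A)$ has size $\lesssim\eps^2$ and Lipschitz constant $\lesssim\eps$.

Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, $\chi=1$ near $O\setminus\mathcal A$, and $|\nabla\chi|\lesssim1$. Every $F\in H^\infty(\mathcal A)$ is the sum of
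$$
F_{\rm in}=(1-\chi)F+\mathcal C(F\dbar\chi)\qquad\text{and}\qquad F_{\rm out}=\chi F-\mathcal C(F\dbar\chi)\,.
$$
These functions are holomorphic in $O$ and in $\mathcal A\cup(\C\setminus O)$ respectively, and both are $\lesssim\|F\|_\infty$. If $C_1$ is large, the contraction principle gives a solution of $s=\eps-\mathcal N(s)_{\rm in}$, and both parts of $\mathcal N(s)$ are bounded by $\eps/2$. We fix this $s$ and put
$$
f=Z\,\big(\eps+\mathcal N(s)_{\rm out}\big)\,.
$$
Then $f$ is holomorphic in $\mathcal A\cup(\C\setminus O)$ and vanishes at infinity, and
\begin{equation}\label{eq:match}
\theta(\Xi_s)=\theta(\Psi)+f\ \text{ in }\mathcal A\,,\qquad|s|\approx\eps\ \text{ in }O\,,\qquad|f|\approx\eps\ \text{ in }\mathcal A\cup(\D_r\setminus O)\,.
\end{equation}

\emph{Step 4.} We realize these data by a potential. Define
$$
R_{\rm in}=1+\frac{(\Xi_s-\Psi)\,\Psi^*}{|\Psi|^2}\,,\qquad R_{\rm out}=1+f\,[\,\cdot\,,v]\,v\,,\qquad\hat R=\chi R_{\rm in}+(1-\chi)R_{\rm out}\,.
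$$
The matrix $R_{\rm in}$ maps $\Psi$ to $\Xi_s$. The matrix $R_{\rm out}$ has determinant one and increases slopes by $f$. By \eqref{eq:match} it maps $\Psi$ to a multiple of $\Xi_s$ in $\mathcal A$. In $\D_r$ we have $\|\hat R-1\|\lesssim\eps$, and
$$
\dbar\hat R=(\dbar\chi)(R_{\rm in}-R_{\rm out})+\chi\,(\Xi_s-\Psi)\,\dbar\big(\Psi^*/|\Psi|^2\big)
$$
has norm $\lesssim\eps$ as well. Put $R=\hat R/\sqrt{\det\hat R}$. This function is smooth, equals $R_{\rm out}$ outside $O$, and tends to $1$ at infinity. In $O$ we have $R\Psi=\vartheta\,\Xi_s$ with a smooth scalar $\vartheta$ close to $1$.

The matrix $\Omega=R^{-1}\dbar R$ is traceless, is supported in $O$, and has norm $\lesssim\eps$. Applying $\dbar$ to $R\Psi=\vartheta\,\Xi_s$ shows that $\Omega\Psi$ is a multiple of $\Psi$. So \eqref{eq:conj} gives $\|(T'')^{-1}\Omega T''\|\lesssim\eps$ for every cut. We apply Lemma \ref{dressing} with $\Omega_0=T^{-1}\Omega T$. By uniqueness $R_L=R$. We obtain a cell
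$$
\tilde T=R\,T\,R_0^{-1}\qquad\text{with}\qquad\|R_0-1\|_\infty=o(1)\,,\quad m(\tilde T)\le m(T)+o(1)\,.
$$

\emph{Step 5.} Let $M_N$ consist of $\tilde T$, followed by $J\Gamma$, followed by the mirror image of $T$. Its mass is as claimed, and
$$
M_N=(JT^{-1}J^{-1})(J\Gamma)\,\tilde T=J\,(T^{-1}\Gamma R\,T)\,R_0^{-1}\,.
$$
The middle factor has the matrix element
$$
[\xi,T^{-1}\Gamma R\,T\xi]=[\Psi,\Gamma R\Psi]=[\Phi,R\Psi]\,.
$$
In $O$ this element equals $\vartheta sQ$. With \eqref{eq:conj} and $\|M_N\|\ge1$ we get $\|M_N\|\approx1+\eps|Q|$ there.

In $\D_r\setminus O$ we have $\|M_N\|\lesssim e^{2N\gamma}$ by \eqref{eq:power}, and the matrix element equals $[\Phi,\Psi]+fP\,[\Psi,v]$. The first term is $O(\eps^2|\Psi|^2)$. By \eqref{eq:P} and \eqref{eq:match}, the second has modulus $\gtrsim\eps|\Psi|^2$ outside a set of area $O(1/N)$. Outside that set, therefore, $\|M_N\|\gtrsim\eps|\Psi|^2$.

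Since $\eps=e^{-C_1\eta N}$, the lemma now follows from \eqref{eq:Q}, from $N^{-1}\log|\Psi|\to\gamma$, and from $|z|\le\eta$ outside $O$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{junction}]
By scaling we may take $r=1$. Let $m_N$ be the infimum of the masses of cells with the required accuracy $e^{-N}$. We shall prove that $m_N$ is finite and that, for large $N$,
\begin{equation}\label{eq:rec}
m_{3N/2}\le\sqrt2\,m_N+CN\,.
\end{equation}
Since $m_N$ is non-decreasing and $\sqrt2<3/2$, this implies $m_N\le CN$.

\emph{Step 1.} Let $\mathcal S$ be the closure of the set of transfer matrices under locally uniform convergence. For $\tau\ne0$ and $t=(\tau-1)/\ell$, a computation gives
$$
D(-t/\tau)\,S_\ell\,D(t)\to\diag(\tau,\tau^{-1})\qquad\text{as }\ell\to0\,.
$$
In particular $J\in\mathcal S$, so $m_N<\infty$. Taking mirror images, we see that $\mathcal S$ is a group.

Conjugate $S_\ell$ by $\diag(\tau,\tau^{-1})$ and let $\ell\to0$ with $\tau^2\ell$ or $\tau^{-2}\ell$ fixed. This shows that $\mathcal S$ contains $e^{t\sigma_+}$ and $e^{tE\sigma_-}$ for all $t\in\C$, in addition to $e^{t\sigma_-}$. The matrices $\sigma_+$, $\sigma_-$ and $E\sigma_-$ generate the Lie algebra of traceless polynomial matrices. By the Lie product formulas, $e^Y\in\mathcal S$ for every such matrix $Y$.

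\emph{Step 2.} Fix a large integer $n$. In what follows $C$ denotes absolute constants, and all functions are bounded and holomorphic in $\D_1$ and carry the supremum norm.

The closed span of $\{G^{-1}\sigma_-G:G\in\mathcal S\}$ contains $e^{tE^j}\sigma_\pm$ for all $t$, and hence $E^j\sigma_\pm$. Since $\mathcal S$ is a group, we can find for any $\delta>0$ a cell $T$ with finitely many marked points and the following two properties:
\begin{itemize}
\item $\|T-Je^{-E^n\sigma_3/2}\|\le\delta$;
\item each $E^j\sigma_\pm$ with $0\le j<n$ lies within $\delta$ of the span $\mathcal M$ of the matrices $T_i^{-1}\sigma_-T_i$, where $T_i$ are the partial transfer matrices up to the marked points.
\end{itemize}
We fix such a cell with $\delta=2^{-n}$. Constants depending on it are denoted by $C_n$.

Let $\Ad Y=T^{-1}YT$. On traceless matrices $\Ad$ has holomorphic eigenvectors $\tau_\pm=\sigma_\pm+O(\delta)$ and $\tau_3=\sigma_3+O(\delta)$. The eigenvalues are $\lambda_\pm=-e^{\pm E^n}+O(\delta)$ and $1$. The functions $\lambda_\pm-1$ are bounded away from zero. Up to $O(\delta)$, the functions $\lambda_\pm+1$ equal $E^n$ times a function that is bounded and bounded away from zero.

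Call $F$ \emph{off-diagonal} if it has no $\tau_3$-component, and let $\pi$ be the projection onto such matrices. Split each component of an off-diagonal $F$ into its Taylor polynomial of degree $<n$ and a multiple of $E^n$. This gives, up to an error $O(n\delta)\|F\|$,
\begin{equation}\label{eq:div}
F=\pi Y+(\Ad+1)F'\,,\qquad\|Y\|+\|F'\|\le Cn\|F\|\,,
\end{equation}
with $Y\in\mathcal M$ and $F'$ off-diagonal. Treating the error in the same way and summing a geometric series, we obtain \eqref{eq:div} exactly.

Apply \eqref{eq:div} $L$ times, starting from $(\Ad-1)^{-1}F$. Then multiply by $\Ad-1$ and use $(\Ad-1)\pi=\Ad-1$. We find that every off-diagonal $F$ can be written as
\begin{equation}\label{eq:expand}
F=\sum_{j=0}^L\Ad^jY_j+\tilde F\,,\qquad Y_j\in\mathcal M\,,
\end{equation}
where $\|Y_j\|\le(Cn)^L\|F\|$ and $\sup_{|E|\le1/2}\|\tilde F\|\le(Cn2^{-n})^L\|F\|$.

\emph{Step 3.} Consider the cell $W=T^{L+1}D(1)T^{L+1}$. Let $W(t)$ be obtained from it by adding point masses $t_\iota$ at all marked points. Then $W^{-1}W(t)$ is the ordered product of the factors $1+t_\iota X_\iota$, where $X_\iota$ runs through the matrices
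$$
\Ad^jY\quad\text{and}\quad\Ad^{L+1}\big(D(-1)(\Ad^jY)D(1)\big)\,,\qquad0\le j\le L\,,\quad Y=T_i^{-1}\sigma_-T_i\,.
$$
The $\tau_3$-component of $D(-1)\tau_+D(1)$ is $1+O(\delta)$. Hence every traceless $F$ equals $F_1+\Ad^{L+1}(D(-1)F_2D(1))$, with off-diagonal $F_1,F_2$ of norm at most $C^L\|F\|$. By \eqref{eq:expand} there are numbers $t_\iota$ with
\begin{gather*}
\sum_\iota|t_\iota|\,(1+\|X_\iota\|)\le C_n(Cn)^L\|F\|\,,\\
\sup_{|E|\le1/2}\Big\|F-\sum_\iota t_\iota X_\iota\Big\|\le(Cn2^{-n})^L\|F\|\,.
\end{gather*}

Now let $J\Gamma$ be a cell with $\|\Gamma-1\|\le e^{-N}$, and take $L=\lceil2N/n\rceil$. If $n$ was fixed large enough, then $C_n(Cn)^L\le e^{N/10}$ for large $N$. We apply the above to the traceless matrix $F=-W^{-1}(\log\Gamma)W$, which has norm at most $C^Le^{-N}$. The cell consisting of $W(t)$, $J\Gamma$ and the mirror image of $W$ has transfer matrix
$$
J\,W^{-1}\Gamma\,W(t)=J\,e^{-F}\prod_\iota(1+t_\iota X_\iota)=J\big(1+O(e^{-9N/5})\big)\qquad\text{for }|E|\le\tfrac12\,.
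$$
Its mass exceeds that of $J\Gamma$ by at most $C_nN$. Scaling by $\sqrt2$ turns $\D_{1/2}$ into $\D_1$ and gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dressing}]
The problem is equivalent to $R_x=1+\mathcal C(R_x\Omega_x)$, which is solved by a Neumann series. By Liouville's theorem $\det R_x=1$. At infinity,
$$
R_x=1+\frac1E\begin{pmatrix}a&b\\ *&-a\end{pmatrix}+O(E^{-2})\,,\qquad|a(x)|+|b(x)|\le C_r\eps\,.
$$
Since $\dbar(R_xT_x)=R_xT_x\Omega_0$, the matrix $Y_x=R_xT_xR_0^{-1}$ is entire in $E$.

Between the point masses everything is absolutely continuous in $x$, and $T_x'=\mathcal UT_x$ with $\mathcal U=\sigma_++(V-E)\sigma_-$. The matrix $\tilde{\mathcal U}=Y_x'Y_x^{-1}=R_x'R_x^{-1}+R_x\,\mathcal UR_x^{-1}$ is entire, so its expansion at infinity determines it:
$$
\tilde{\mathcal U}=\begin{pmatrix}-b&1\\V-E+2a&b\end{pmatrix}.
$$
The coefficient of $E^{-1}$ in the upper right entry of $R_x'=\tilde{\mathcal U}R_x-R_x\,\mathcal U$ gives $b'=-b^2-2a$. It follows that $D(-b)Y_x$ is a fundamental matrix for the potential
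$$
\tilde V=V+2a+b^2-b'=V+4a+2b^2\,.
$$
At a point mass $t$ of $V$, both $\Omega_x$ and $R_x$ are conjugated by the constant matrix $D(t)$. So $b$ is continuous there and $Y_x$ is multiplied by $D(t)$, which means that $\tilde V$ has the same point mass. Thus $Y_L=R_LTR_0^{-1}$ is the transfer matrix of $\tilde V-b(0)\delta_0+b(L)\delta_L$, whose mass is as claimed.
\end{proof}

\end{document}
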